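\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Every $q$-Hypergeometric Sum is a Quantum Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the SU(2) Witten--Reshetikhin--Turaev invariant is universal. Every terminating $q$-hypergeometric multiple sum is the invariant of one knot in one closed 3-manifold, at all roots of unity of large order $r$ simultaneously, up to an elementary factor and a power of $(q;q)_{\lfloor r/4\rfloor}$. This power cannot be omitted in general. The sums without factorials, which give the limiting values of all false theta functions, span the same algebra as the invariants of graph links.
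\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's last letter to Hardy, of January 1920, concerns series in ``Eulerian form'' and their behavior at roots of unity. Seventy years later, sums of the same shape came out of topology as the Witten--Reshetikhin--Turaev (WRT) invariants~\cite{Wi,RT}. The two subjects met when Lawrence and Zagier~\cite{LZ} identified the invariant of the Poincar\'e sphere with the limit of a false theta function. Hikami~\cite{Hi} then found Seifert manifolds for Ramanujan's mock theta functions of orders 3, 5, 6, 7 and 10. He found none for the eighth order functions of Gordon and McIntosh, and he proposed to search for further mock and false theta functions among quantum invariants.

Later work has mostly gone from a manifold to a function. The invariants of negative definite plumbed manifolds are limits of false theta functions of higher rank~\cite{GPPV,Mu}. Links in a manifold supply further components of the vector-valued modular objects~\cite{CCKPS,Pa}, and a hyperbolic manifold leads to a quantum modular form of a new kind~\cite{Wh}. The invariants of all links in a given manifold span a space of functions on roots of unity, which was studied in~\cite{GM,GL2}. All of these functions are $q$-hypergeometric multiple sums; see~\cite{KM,GL}. As far as we know, it has not been determined which sums arise.

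The purpose of this article is to show that all of them do. Let $f(q)$ be a $q$-hypergeometric multiple sum, in the sense of~\eqref{sum} below, whose summand contains $m$ factorials. We construct a closed 3-manifold $M$ and a framed knot $K\subset M$ such that
\begin{equation}\label{main}
 \tau(M,K)=(\text{elementary factor})\cdot (q;q)_{\lfloor r/4\rfloor}^{\,2m}\cdot f(q)
\end{equation}
at every root of unity $q$ of sufficiently large order $r$ (Theorem~\ref{thm:knot}). The elementary factor is a nonzero rational function times powers of the two Gauss sums which normalize $\tau$. Neither $M$ nor $K$ depends on $r$. The limits of all Eichler integrals of unary theta series of weight $3/2$ are covered with $m=0$. So are, with suitable $m$, the Kashaev invariant of every knot and the numerator and denominator of every PSU($N$) invariant.

Our models are two universality theorems in algebraic geometry. Belkale and Brosnan~\cite{BB} showed that graph hypersurfaces generate all point-counting functions after a localization. Kapovich and Millson~\cite{KaM} showed that character schemes of 3-manifolds have essentially arbitrary singularities. At a \emph{fixed} level, the encoding of tensor networks by links and manifolds is familiar from complexity theory~\cite{Ku,Ga}, and realization problems are treated in~\cite{DGS}. Here the encoding has to be exact and independent of the level.

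The article is arranged as follows. Section~\ref{sec:def} introduces the two classes of functions. In Section~\ref{sec:false} we do integer arithmetic with colors, and so identify the invariants of graph links. In Section~\ref{sec:hyper} we extract a $q$-factorial from Habiro's formulae for the Whitehead link and the Borromean rings. In Section~\ref{sec:knot} we replace a linear combination of links by one knot. Section~\ref{sec:ex} contains applications, and Section~\ref{sec:disc} some open questions.

Throughout, $A$ is a primitive $4r$-th root of unity, $v=A^2$ and $q=A^4$. We identify two functions of $A$ if they agree for all large $r$. Thus $\cR=\Q(A)[r,r^{-1}]$ is a ring of functions. We write $\one[\,\cdot\,]$ for the indicator of a condition, and
\begin{gather*}
 (q)_n=(q;q)_n=\prod_{j=1}^n(1-q^j),\qquad \{n\}=v^n-v^{-n},\\
 \{n\}!=\prod_{j=1}^n\{j\},\qquad \qb{n}{k}=\frac{\{n\}!}{\{k\}!\,\{n-k\}!}.
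\end{gather*}
The binomial coefficient is a Laurent polynomial in $v$, evaluated at $v=A^2$. We shall use the following identities.
\begin{itemize}
\item For $n,n'\ge0$ with $n+n'=r-1$,
\begin{equation}\label{refl}
 (q)_n=(-1)^nA^{n(n+1)}\{n\}!,\qquad
 \frac1{(q)_n}=\frac{(-1)^{n'}}{r}\,q^{-n'(n'+1)/2}\,(q)_{n'}.
\end{equation}
\item For $0<n,x,y<r$,
\begin{equation}\label{orth}
 \frac1{q^n-1}=\frac1r\sum_{j=0}^{r-1}j\,q^{nj},\qquad
 \sum_{j=1}^{r-1}\{xj\}\{yj\}=-2r\,\one[x=y].
\end{equation}
\item The $q$-Lucas theorem: for the Gaussian polynomials, and $0\le b,d<r$,
\[
 \qb{ar+b}{cr+d}_q=\binom ac\qb bd_q .
\]
\end{itemize}

\section{$q$-Hypergeometric Sums and Quantum Invariants}\label{sec:def}

A \emph{$q$-hypergeometric sum with $m$ factorials} is a function
\begin{equation}\label{sum}
 f=\sum_{n\in P_r}p(n,r)\,A^{Q(n,r)}\prod_{j=1}^m (q)_{\ell_j(n,r)}^{\,\pm1}.
\end{equation}
Here $p$ is a polynomial over $\Q(A)$, $Q$ is a polynomial over $\Z$ of degree at most two, and the $\ell_j$ are affine forms over $\Z$. The set $P_r\subset\Z^d$ is defined by finitely many inequalities $\varphi(n,r)\ge0$, with $\varphi$ affine over $\Z$. We require that $0\le n_i\le Cr$ and $0\le\ell_j\le r-1$ on $P_r$, for some constant $C$. Let $\cH$ be the $\cR$-span of all such sums, and $\cH_0$ the span of those with $m=0$. Both are algebras.

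The definition is flexible. Signs are included, as $(-1)^n=A^{2rn}$. Congruences and integer parts are expressed by extra summation variables, so that
\[
 h=(q)_{\lfloor r/4\rfloor}
\]
and $h^{-1}$ lie in $\cH$. Gaussian polynomials with entries $O(r)$ may occur in the summand: we cut $P_r$ into finitely many cells and apply the $q$-Lucas theorem. So may $(q^a;q)_n$, and, by the $q$-binomial theorem, $(-q;q)_n$.

We now recall the skein construction of the WRT invariant~\cite[Chapters 13, 14]{Li}. Let $\langle\,\cdot\,\rangle$ be the Kauffman bracket, with $\langle\emptyset\rangle=1$ and loop value $\delta=-v-v^{-1}$. The skein algebra of the solid torus is generated by the core $z$. It has the basis $e_0=1$, $e_1=z$, $e_{a+1}=ze_a-e_{a-1}$. A component colored by $e_{r-1}$ makes any bracket vanish, and the set of \emph{colors} is $\cC=\{0,1,\dots,r-2\}$. Sums over colors always run over $\cC$. The unknot, a change of framing, and the Hopf link give respectively
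\[
 \Delta_a=(-1)^a\frac{\{a+1\}}{\{1\}},\qquad \theta_a=(-1)^aA^{a^2+2a},\qquad
 H(a,b)=(-1)^{a+b}\frac{\{(a+1)(b+1)\}}{\{1\}}.
\]
A meridian colored $b$ on a strand colored $a$ contributes $H(a,b)/\Delta_a$. For $b=1$ this is $\lambda_a=-v^{a+1}-v^{-a-1}$, and $\lambda_a^2=\{1\}^2\Delta_a^2+4$.

Put $\omega=\sum_a\Delta_ae_a$. Let $U_\pm$ be the bracket of the $\pm1$-framed unknot colored by $\omega$, and let $D=U_+U_-=-2r/\{1\}^2$. If $M$ is obtained by surgery on $S\subset S^3$, and $L$ is a framed link in $M$, then
\begin{equation}\label{wrt}
 \tau(M,L)=U_+^{-b_+}U_-^{-b_-}\,\langle S(\omega)\cup L\rangle ,
\end{equation}
where $b_\pm$ count the positive and negative eigenvalues of the linking matrix of $S$. We need the following standard facts.
\begin{itemize}
\item We have
\begin{equation}\label{verl}
 \sum_xH(a,x)H(b,x)=D\,\one[a=b],\qquad
 \sum_x\frac{H(a,x)H(b,x)H(c,x)}{\Delta_x}=D\,N_{abc}.
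\end{equation}
Here $N_{abc}=1$ if $a+b+c$ is even, $|a-b|\le c\le a+b$ and $a+b+c\le2r-4$, and $N_{abc}=0$ otherwise.
\item (Fusion rule.) A $0$-framed circle colored by $\omega$ around two strands of color $a$ may be removed, if we cut the strands, rejoin them on each side of the circle, and multiply by $D/\Delta_a$.
\item A \emph{Borromean pair} on a strand consists of two small $0$-framed circles, colored by $\omega$, which form Borromean rings with it. If the strand has color $a$, the pair contributes $D^2/\Delta_a^2$. This is the fusion rule applied twice.
\end{itemize}

A \emph{bracket in $n$ variables} is a function on $\cC^n$ of the form
\[
 Z(a_1,\dots,a_n)=\bigl\langle S(\omega)\cup L\cup C_1(e_{a_1})\cup\dots\cup C_n(e_{a_n})\bigr\rangle ,
\]
where the framed link $S\cup L\cup C_1\cup\dots\cup C_n$ does not depend on $r$, and each $C_i$ is one component. Let $\cW_n$ be the $\cR$-span of these functions. Let $\cG_n$ be the span of those for which $L\cup\bigcup C_i$ is a \emph{graph link} in $M$, that is, has a graph manifold as its exterior. Following Waldhausen~\cite{Wa} we allow connected sums, so that Dehn fillings of graph manifolds are graph manifolds. We put $\cW=\cW_0$ and $\cG=\cG_0$. By~\eqref{wrt}, $\cW$ is the $\Q(A)$-span of all functions $U_+^iU_-^j\,\tau(M,L)$, and $\cG$ is the span of those which come from graph links.

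The $R$-matrix state sum~\cite{KM} shows that
\begin{equation}\label{easy}
 \cW\subset\cH .
\end{equation}
Indeed each entry of the $R$-matrix is a sign, times a quadratic power of $A$, times a quotient of factorials whose arguments are smaller than the dimensions of the representations.

The product of two brackets in separate variables is the bracket of a split union. The second basic operation is \emph{contraction}.

\begin{prop}\label{prop:glue}
If $Z$ is a bracket in $n\ge2$ variables, then $D\sum_aZ(a,a,a_3,\dots,a_n)$ is a bracket in $n-2$ variables. If $Z$ comes from a graph link, so does the new bracket.
\end{prop}

\begin{proof}
Join $C_1$ and $C_2$ by a band, and encircle the band by a $0$-framed circle. Color the resulting knot and the circle by $\omega$. The fusion rule gives $\sum_a\Delta_a(D/\Delta_a)Z(a,a,\dots)$. The two new surgery curves describe a round $1$-handle attached along $C_1\cup C_2$. Hence the new exterior is the old one with the boundary tori of $C_1$ and $C_2$ identified.
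\end{proof}

\section{The False Theta Functions}\label{sec:false}

We first show that a color may be used any number of times.

\begin{prop}\label{prop:alg}
The spaces $\cG_n$ contain the constant function $1$. They are closed under pointwise products, under summation over a variable, and under identification of two variables. The same holds for the spaces $\cW_n$.
\end{prop}

\begin{proof}
Take the torus link $T(2,4)$, viewed as the closure of the two-strand braid $\sigma_1$ together with its axis. Color the closed braid by $a$ and the axis by $\omega$. The fusion rule gives $D\theta_a^{\pm1}$. After a change of framing we get $1\in\cG_1$.

An unknot with several meridians is a graph link. Color the unknot by $c$ and two meridians by $x$ and $y$. The bracket is $H(x,c)H(y,c)/\Delta_c$. Contracting $x$ and $y$ with Hopf links and using~\eqref{verl}, we find that $\cG_3$ contains
\begin{equation}\label{kappa}
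 \kappa(a,b,c)=\one[a=b=c]\,\Delta_a^{-1}.
\end{equation}
Contract the variable $c$ of $\kappa$ with the functions $1$, $\Delta_c$ and $\Delta_c\lambda_c^2$, all of which lie in $\cG_1$. We obtain the diagonal matrices with entries $\Delta_a^{-1}$, $1$ and $\lambda_a^2$. Hence we also have those with entries $\Delta_a^2$ and $\Delta_a$. Contracting the last one with $\kappa$ gives $\one[a=b=c]\in\cG_3$. All the operations in the statement are contractions with this function and with $1$.
\end{proof}

\begin{prop}\label{prop:arith}
Let $a\in\cC^d$. The space $\cG_d$ contains
\begin{enumerate}
\item every polynomial in $a$ and $r$ over $\Q(A)$;
\item $\one[\varphi(a,r)\ge0]$, for every affine form $\varphi$ over $\Z$;
\item $A^{Q(a,r)}$, for every polynomial $Q$ over $\Z$ of degree at most two.
\end{enumerate}
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:alg} freely, and call a function \emph{available} if it lies in some $\cG_n$. The function $\theta_a^{\pm1}$ is available. By~\eqref{verl}, so is $N_{abc}$, also when some of its arguments are fixed to be $0$ or $1$.

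Counting admissible triples gives
\[
 E(a):=\sum_bN_{abb}=(r-1-a)\,\one[a\text{ even}],\qquad
 \sum_bN_{ab1}E(b)=2(r-1-a)\,\one[a\text{ odd}].
\]
Thus $r-1-a$ is available, which proves (1). Since $N_{ab1}=\one[|a-b|=1]$, we get the shift
\[
 \one[b=a-1]=\tfrac12(a-b+1)\,N_{ab1}.
\]
From it and $\one[a=0]=N_{a00}$ we obtain $\one[a=j]$ for each fixed $j$. We also obtain $\one[a=r-2]=1-\sum_b\one[a=b-1]$, and the function $N_{a-1,b-1,c}$, understood to be zero if $a=0$ or $b=0$. If $(a,b,c)$ is admissible, then $(a-1,b-1,c)$ is admissible exactly when $c<a+b$. Moreover every triple of colors with $c=a+b$ is admissible. Therefore
\begin{equation}\label{add}
 \one[c=a+b]=N_{abc}\,\bigl(1-N_{a-1,b-1,c}\bigr).
\end{equation}
So we can add colors as long as the sum is a color. We can also compare them, since $\one[a\le c]=\sum_b\one[c=a+b]$.

To keep all sums inside $\cC$, fix an even integer $B$ greater than the sum of the absolute values of the coefficients of $\varphi$. Write
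\[
 a_i=Bb_i+j_i,\qquad r-2=Bs+j_0,\qquad 0\le j_0,\dots,j_d<B .
\]
For each of the finitely many choices of $j$, the indicator of these relations among the colors $a_i,b_i,s$ is available by repeated use of~\eqref{add}. Each $a$ determines exactly one $(j,b,s)$. It is therefore enough to fix $j$ and to produce the required functions of $(b,s)$, in the range $b_i,s\le(r-2)/B$.

We have $\varphi=B\varphi'(b,s)+\gamma$, where $\varphi'$ is the linear part of $\varphi$ and the integer $\gamma$ does not depend on $r$. So $\varphi\ge0$ is equivalent to $\varphi'+\lfloor\gamma/B\rfloor\ge0$. Move the negative terms to the other side. For large $r$ both sides are then at most $r-2$, so they can be computed by~\eqref{add} and compared. This proves (2).

As a polynomial in $(b,s)$, $Q$ has even coefficients apart from its constant term. For $x,y\in\{1,b_1,\dots,b_d,s\}$ the sum $x+y$ is a color, and
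\[
 A^{2xy}=\theta_{x+y}\,\theta_x^{-1}\theta_y^{-1}.
\]
This function and its inverse are available, which proves (3).
\end{proof}

\begin{theorem}\label{thm:graph}
The WRT invariants of graph links span the algebra of sums without factorials: $\cG=\cH_0$.
\end{theorem}

\begin{proof}
In a sum~\eqref{sum} with $m=0$, write $n_i=Ba_i+j_i$ with a fixed integer $B\ge2C$ and $0\le j_i<B$. The sum becomes a finite number of sums over $a\in\cC^d$, whose summands are products of the functions in Proposition~\ref{prop:arith}. Hence $\cH_0\subset\cG$.

Conversely, the exterior of a graph link is built from solid tori and copies of (pair of pants)${}\times S^1$, by connected sums and gluings along tori. These pieces are the exteriors of an unknot and of an unknot with two meridians. Every gluing map is a composite of those given by the Hopf link and by changes of framing. By Proposition~\ref{prop:glue}, the invariant is therefore, up to powers of $U_\pm$, a sum over colors of a product of factors $H(a,b)$, $\theta_a^{\pm1}$ and $\Delta_a^{\pm1}$. The first identity in~\eqref{orth} expresses $\Delta_a^{-1}$ as a sum without factorials. Finally $U_\pm$ and $U_\pm^{-1}=U_\mp/D$ lie in $\cH_0$.
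\end{proof}

By a \emph{false theta function of rank $d$} we mean a series
\[
 F(x)=\sum_{n\in\Z_{\ge0}^d}\chi(n)\,p(n)\,x^{Q(n)}.
\]
Here $\chi$ is periodic and $p$ is a polynomial. The rational quadratic polynomial $Q$ is integral on the support of $\chi$, and its quadratic part is positive on $\mathbb R_{\ge0}^d\setminus\{0\}$. Sums over other rational cones are finite sums of such series.

\begin{coro}\label{cor:false}
As $t\to0^+$, there is an asymptotic expansion $F(Ae^{-t})\sim\sum_{j\ge j_0}c_j(A)\,t^{j/2}$. Each function $c_j$ is a complex linear combination of elements of $\cG$. In particular this holds for the radial limit of $F$, if it exists.
\end{coro}

\begin{proof}
After splitting $n$ into residue classes, we may assume that $\chi=1$, that $Q$ has integer coefficients, and that $p$ is a monomial. Put $\epsilon=\sqrt t$. Then $p(n)e^{-tQ(n)}=\epsilon^{-\deg p}g(\epsilon n,\epsilon)$, where $g$ is smooth and rapidly decreasing in its first argument on the orthant. Expand $g$ in its second argument, and apply the Euler--Maclaurin formula~\cite{BJM} to each residue class of $n$ modulo $4r$. We find that $c_j$ is a finite combination, with coefficients independent of $A$, of the sums
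\[
 \sum_{0\le n_1,\dots,n_d<4r}A^{Q(n)}\prod_{i=1}^d(4r)^{k_i-1}B_{k_i}\Bigl(\frac{n_i}{4r}\Bigr),
\]
where $B_k$ is the Bernoulli polynomial. These sums lie in $\cH_0$.
\end{proof}

\section{The $q$-Factorial}\label{sec:hyper}

We recall Habiro's formulae~\cite{Ha0}, \cite[Section 14]{Ha}; see~\cite{Ma} for a skein-theoretic treatment of the method. For the $0$-framed Borromean rings $\mathsf B$, and the $0$-framed Whitehead link $\mathsf W$ of suitable chirality,
\begin{align}
 \langle\mathsf B(a,b,c)\rangle&=(-1)^{a+b+c}\sum_{p\ge0}(-1)^p
 \qb{a+1+p}{2p+1}\qb{b+1+p}{2p+1}\qb{c+1+p}{2p+1}\frac{\{p\}!^2\,\{2p+1\}!}{\{1\}},\label{bor}\\
 \langle\mathsf W(a,b)\rangle&=(-1)^{a+b}\sum_{p\ge0}v^{-p(p+3)/2}
 \qb{a+1+p}{2p+1}\qb{b+1+p}{2p+1}\frac{\{p\}!\,\{2p+1\}!}{\{1\}}.\label{whi}
\end{align}
We isolate one term of each sum. The color $a$ bounds $p$ from above, and a Fourier coefficient in $b$ will bound it from below.

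\begin{prop}\label{prop:top}
Let $k,c\in\cC$ and $2k\le r-2$. Then
\begin{align}
 \sum_bH(2k,b)\,\langle\mathsf W(k,b)\rangle&=(-1)^kv^{-k(k+3)/2}\,D\,\{k\}!,\label{topW}\\
 \sum_bH(2k,b)\,\langle\mathsf B(k,b,c)\rangle&=(-1)^c\,D\,\{k\}!^2\qb{c+1+k}{2k+1}.\label{topB}
\end{align}
\end{prop}

\begin{proof}
For $a=k$, only the terms with $p\le k$ occur in~\eqref{bor} and~\eqref{whi}. For these $\{2p+1\}!\ne0$. With $n=b+1$ we have
\[
 \{2p+1\}!\qb{b+1+p}{2p+1}=\prod_{j=-p}^p\{n+j\}.
\]
The right side is a Laurent polynomial in $v^n$ with odd exponents. It changes sign under $n\to-n$, and its top term is $v^{(2p+1)n}$. So it equals $\{(2p+1)n\}$ plus a combination of the $\{(2i+1)n\}$ with $i<p$, whose coefficients do not depend on $n$. By~\eqref{orth},
\[
 \sum_b(-1)^bH(2k,b)\qb{b+1+p}{2p+1}=\frac{-2r\,\one[p=k]}{\{1\}\,\{2k+1\}!}\qquad(p\le k).
\]
Substitute this into~\eqref{bor} and~\eqref{whi}, and note that the binomial coefficient in $a$ equals $1$ when $a=p=k$.
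\end{proof}

\begin{prop}\label{prop:fact}
For every affine form $\ell=\ell(a,r)$ over $\Z$, with $a\in\cC^d$, the space $\cW_d$ contains
\[
 \one[0\le\ell\le r/2+1]\,(q)_\ell\qquad\text{and}\qquad
 \one[0\le\ell\le r-1]\,h^2\,(q)_\ell^{\pm1}.
\]
\end{prop}

\begin{proof}
By Propositions~\ref{prop:alg} and~\ref{prop:arith}, we may separate cases by affine inequalities, and multiply by signs and quadratic powers of $A$. We may also substitute an affine form for a color $k$, by summing against $\one[k=\ell]$. By~\eqref{refl}, we need not distinguish between $(q)_n$ and $\{n\}!$.

Equation~\eqref{topW} gives $(q)_\ell$ for $0\le\ell\le r/2-1$. The identity $(q)_\ell=(q)_{\ell-2}(1-q^{\ell-1})(1-q^\ell)$ extends this range to $\ell\le r/2+1$. This proves the first claim.

Introduce $t=\lfloor r/4\rfloor$ as a summation variable subject to $4t\le r\le4t+3$. If $\ell\le2t$, then $h^2(q)_\ell=(q)_t^2(q)_\ell$ is a product of functions already obtained. If $2t+1\le\ell\le r-1$, then
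\[
 \{t\}!^2\,\{\ell\}!=\left(\{t\}!^2\qb{\ell}{2t+1}\right)\{2t+1\}!\,\{\ell-2t-1\}! .
\]
The factor in parentheses is given by~\eqref{topB} with $k=t$ and $c=\ell-t-1$. The other two are covered by the first claim, because $2t+1\le r/2+1$ and $\ell-2t-1\le(r-1)/2$. This gives $h^2(q)_\ell$. The reciprocal factorial is reduced to this case by~\eqref{refl}.
\end{proof}

\begin{theorem}\label{thm:alg}
If $f$ is a $q$-hypergeometric sum with at most $m$ factorials, then $h^{2m}f\in\cW$. Consequently
\[
 \cW[h^{-1}]=\cH .
\]
On the other hand $h^{-1}\notin\cW$, and the first statement is false with $h^m$ in place of $h^{2m}$.
\end{theorem}

\begin{proof}
Write $f$ as a finite number of sums over $\cC^d$, as in the proof of Theorem~\ref{thm:graph}, and apply Proposition~\ref{prop:fact} to each factorial. The same proposition shows that $h\in\cW$. Thus $h^{2m}f\in\cW$, and~\eqref{easy} gives the equality of algebras.

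At $A=e^{\pi i/2r}$ the theory is unitary. The bracket of a colored closed braid is then the quantum trace of a unitary operator, and is bounded by the product of the $|\Delta_a|$ over the strands. So every element of $\cW$ grows at most polynomially in $r$ at these points. But there, for fixed $0<x<1$,
\begin{equation}\label{lob}
 \log\bigl|(q)_{\lfloor xr\rfloor}\bigr|=-\frac r\pi\,\Lambda(\pi x)+O(\log r),\qquad
 \Lambda(y)=-\int_0^y\log|2\sin u|\,du .
\end{equation}
We have $\Lambda(\pi/4)=0.457\ldots$ and $\Lambda(5\pi/6)=-0.507\ldots$. Hence $h^{-1}$ and $h\,(q)_{\lfloor5r/6\rfloor}$ grow exponentially.
\end{proof}

\section{From a Sum of Links to One Knot}\label{sec:knot}

So far we have used linear combinations of links. We now make the manifold itself carry out the linear combination. Call a function on $\cC^n$ \emph{single} if it is one bracket multiplied by $c(A)r^j$, with $c\in\Q(A)^\times$ and $j\in\Z$. Single functions are closed under products in separate variables and under contraction. In particular the function $\kappa$ of~\eqref{kappa} and $N_{a11}=\one[a\in\{0,2\}]$ are single. We use the colors $0$ and $2$ as the values of a bit.

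\begin{prop}\label{prop:bits}
Every function $\{0,2\}^n\to\Z[q^{\pm1}]$, extended by zero to $\cC^n$, is single.
\end{prop}

\begin{proof}
Let $Y_p$ be the operator on the skein module of the solid torus which inserts the $(p,1)$ curve on the boundary, with the surface framing. With the convention $e_{-n-1}=-e_{n-1}$ we have
\[
 Y_p\,e_{n-1}=-A^p\bigl(v^ne_{n+p-1}+v^{-n}e_{n-p-1}\bigr).
\]
For $p=0,1$ this follows from the values of $\lambda_a$ and $\theta_a$. The other cases follow from the product-to-sum formula $zY_p=A^{-1}Y_{p+1}+AY_{p-1}$ of~\cite{FG}. The matrix of $Y_p$ is single: embed the solid torus in the standard way, add its axis, and contract the axis with a Hopf link. On the colors $0,2$, with rows indexed by the input, the matrices restrict to
\[
 Y_2=\begin{pmatrix}1&-q\\-q^{-1}&0\end{pmatrix},\qquad
 Y_4=\begin{pmatrix}0&v\\v^{-1}&0\end{pmatrix}.
\]

Contracting $\kappa$ with $N_{c11}$ gives the matrix $P=\operatorname{diag}(1,\Delta_2^{-1})$, supported on $\{0,2\}^2$. The matrix $X=PY_4P$ is a multiple of the restricted $Y_4$. Hence $XPX$ is a multiple of $P^{-1}=\operatorname{diag}(1,\Delta_2)$, which is therefore single. Contracting $P^{-1}$ with $P$ and with $\kappa$, we see that $\one[a=b]$ and $\one[a=b=c]$, restricted to $\{0,2\}$, are single. So the restriction of a single function to bits is single. Also, single functions of bits are closed under pointwise products and under summation over a variable.

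Now rename the two values of a bit as $0$ and $1$. The row sums and the column sums of $Y_4$ are proportional to $q^{-x}$ and $q^x$. The first row of $Y_2$, which is the bracket of $Y_2e_0$, is $(-q)^x$. So $(-1)^x$ is single as well. So are
\[
 Y_4(x,y)Y_4(y,x)=\one[x\ne y],\qquad Y_2(x,y)Y_2(y,x)=1-xy ,
\]
and hence also $\one[s\le x]=\sum_y\one[x\ne y](1-sy)$ and
\[
 1-x_1\cdots x_n=\sum_s(-1)^s\prod_{i=1}^n\one[s\le x_i].
\]
After negating some of the variables, the last function excludes any one prescribed point of the cube. By taking products, the indicator of every subset of a cube is single.

Finally write the given function as $\sum_j\pm q^{k_j}\one[x=x^{(j)}]$, with repetitions allowed. Introduce one bit $s_j$ for each term. Take the indicator of the condition that exactly one $s_j$ is $1$ and that $x=x^{(j)}$ for this $j$. Multiply it by $\prod_j(\pm q^{k_j})^{s_j}$, and sum over $s$.
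\end{proof}

The coefficients in Proposition~\ref{prop:bits} involve $q$ only, so we must keep track of the powers of $A$ modulo $4$. Let $\omega_0=\sum_{a\text{ even}}\Delta_ae_a$. Since $z\omega=\delta\omega$ modulo $e_{r-1}$, and $z$ changes the parity of a color, we may use
\begin{equation}\label{even}
 \omega=(1+z/\delta)\,\omega_0 .
\end{equation}
The bracket $\langle L\rangle$ of a framed link in $S^3$ is a nonzero element of $A^{2|L|+3w}\Z[q^{\pm1}]$. Here $|L|$ is the number of components, and $w$ is the sum of the entries of the linking matrix. The exponent is unchanged modulo $4$ if we add components with even colors. Therefore
\[
 \beta(S,L)=\Bigl(\frac2D\Bigr)^{|S|}\,\frac{\langle S(\omega_0)\cup L\rangle}{\langle L\rangle}
\]
depends only on $q$. Let $\cE$ be the $\Q(q)$-span of these functions. It is an algebra, by split union.

\begin{prop}\label{prop:even}
If $g\in\cW$ depends only on $q$, then $r^{-e}g\in\cE$ for all large integers $e$.
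\end{prop}

\begin{proof}
Suppose that some components of $S$ are colored by $\omega$ and the others by $\omega_0$. Suppose also that the former, together with $L$, have zero linking matrix. Expanding by~\eqref{even} shows that the bracket, divided by $D^{|S|}\langle L\rangle$, lies in $\cE$.

We apply this twice. The Borromean rings colored by $\omega$ have bracket $D^2(r-1)$, whence $r^{-1}\in\cE$. Next color one of the rings by $\omega_0$ instead, and let $L$ be its meridian. The bracket becomes
\[
 D^2\sum_{a\text{ even}}\lambda_a=-D^2\,\one[r\text{ odd}].
\]
Since $\langle L\rangle=\delta\in A^2\Q(q)$, it follows that $A^2\,\one[r\text{ odd}]\in r\cE$.

By~\eqref{even} we can write $g=\sum_{j=0}^3A^jg_j$ with $g_j\in\cE[r]$. The number $-A$ is again a primitive $4r$-th root of unity, with the same $q$. So $g=g_0+A^2g_2$. If $r$ is even, the same is true of $iA$, and then $g=g_0$. Thus
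\[
 g=g_0+A^2\,\one[r\text{ odd}]\,g_2\in\cE[r].
\]
As $r^{-1}\in\cE$, the claim follows.
\end{proof}

\begin{prop}\label{prop:single}
Every $g\in\cW$ which depends only on $q$ is single.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:even} we may assume that $g=\sum_ic_i\,\beta(S_i,L_i)$ with $c_i\in\Q(q)$. Place the links $S_i\cup L_i$ in disjoint balls, and color the components of all $S_i$ by $\omega$. We attach to each of these components a switch, controlled by two bits.

Let $\mu$ be a $0$-framed meridian of the component. Color it by $\omega$ and put a Borromean pair on it. In effect $\mu$ is then colored by $D^2u$, where $u=\sum_x\Delta_x^{-1}e_x$. In three successive collars of a solid torus around $\mu$ and the pair, we place
\begin{itemize}
\item a meridian of $\mu$, colored by a bit in $\{0,2\}$;
\item a parallel of $\mu$, colored by $1$;
\item another meridian of $\mu$, colored by a second bit.
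\end{itemize}
Let $\Delta^2$ denote the operator $e_x\mapsto\Delta_x^2e_x$. A meridian of color $2$ acts as $\{1\}^2\Delta^2+3$. Hence suitable $\Q(q)$-combinations of the four values of the bits replace $u$ by $z\Delta^2u$, or by $(\Delta^2-1)zu$.

We have $\Delta_x^2-1=\Delta_{x-1}\Delta_{x+1}$ and $\Delta_{x-1}+\Delta_{x+1}=\delta\Delta_x$. So the coefficient of $e_x$ in $(\Delta^2-1)zu$ is $\delta\Delta_x$ for $0<x<r-2$, and it is zero for $x=0$ and $x=r-2$. Modulo $e_{r-1}$ we get
\[
 z\Delta^2u=\delta\,\omega,\qquad
 z\Delta^2u-(\Delta^2-1)zu=\delta\,(e_0+\Delta_{r-2}e_{r-2}).
\]
On a strand of color $a$, a meridian colored by $\omega$ contributes $D\,\one[a=0]$. A meridian colored by $e_0+\Delta_{r-2}e_{r-2}$ contributes $1+(-1)^a$. So the switch has two states. In effect they color the original component by
\[
 \delta D^3e_0\quad(\text{off}),\qquad\qquad 2\delta D^2\omega_0\quad(\text{on}).
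\]

Let $n=\sum_i|S_i|$, and let $Z(\varepsilon)$ be the bracket of the whole link, as a function of the $2n$ bits. Turn on the switches of $S_i$, and turn off all the others. The result is
\[
 \delta^nD^{3n}\Bigl(\prod_j\langle L_j\rangle\Bigr)\,\beta(S_i,L_i),
\]
and the factor in front of $\beta$ does not depend on $i$. Multiplying by $c_i$ and summing over $i$, we obtain a function $\gamma:\{0,2\}^{2n}\to\Q(q)$ such that
\[
 \sum_\varepsilon\gamma(\varepsilon)Z(\varepsilon)=\delta^nD^{3n}\Bigl(\prod_j\langle L_j\rangle\Bigr)\,g .
\]
After clearing denominators, Proposition~\ref{prop:bits} shows that $\gamma$ is single. The left side is a contraction of $\gamma$ with $Z$, so $g$ is single.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:knot}
Let $f$ be an $\cR$-linear combination of $q$-hypergeometric sums, each with at most $m$ factorials, and suppose that $f$ depends only on $q$. Then there are a closed oriented 3-manifold $M$, a framed knot $K\subset M$, a nonzero $c\in\Q(A)$ and integers $i,j$ such that
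\[
 \tau(M,K)=c(A)\,U_+^{\,i}\,U_-^{\,j}\,(q)_{\lfloor r/4\rfloor}^{\,2m}\,f
\]
for all sufficiently large $r$ and all primitive $4r$-th roots of unity $A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:alg} and Proposition~\ref{prop:single}, $h^{2m}f$ is single. So it is a multiple of one bracket $\langle S(\omega)\cup L\rangle$. Adding a split unknot multiplies this by $\delta$, so we may assume that $L$ is not empty. Join the components of $L$ into a knot by bands, and add to $S$ a $0$-framed circle around each band. By the fusion rule, each band multiplies the bracket by $D/\delta$. Now use~\eqref{wrt} and $r=-\{1\}^2U_+U_-/2$.
\end{proof}

\section{Examples}\label{sec:ex}

We write $f\doteq g$ if $f=c(A)U_+^iU_-^j\,g$, with $c,i,j$ as in Theorem~\ref{thm:knot}.

We begin with the functions of~\cite{LZ,Hi}. For $0<a<P$, let $\psi_{2P}^{(a)}(n)$ be $\pm1$ if $n\equiv\pm a\bmod2P$, and $0$ otherwise. The series
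\[
 \sum_{n\ge0}\psi_{2P}^{(a)}(n)\,q^{(n^2-a^2)/4P}
\]
are, up to a power of $q$, the Eichler integrals of the unary theta series of weight $3/2$. Such theta series are the shadows of the mock theta functions~\cite{Zw}. At a root of unity of order $r$, the radial limit is~\cite{LZ}
\[
 -\sum_{n=0}^{2Pr}\psi_{2P}^{(a)}(n)\,q^{(n^2-a^2)/4P}\,B_1\Bigl(\frac n{2Pr}\Bigr).
\]
This lies in $\cH_0$ and depends only on $q$. So the case $m=0$ of Theorem~\ref{thm:knot} gives the following, with no restriction on the order of the mock theta function.

\begin{coro}
Let $f$ be any $\Q(q)$-linear combination of the radial limits of these Eichler integrals, for arbitrary $P$ and $a$. Then $f\doteq\tau(M,K)$ for some knot $K$ in a closed 3-manifold $M$.
\end{coro}

The Kashaev invariant $\langle J\rangle_r$ of a knot $J\subset S^3$ is given by the $R$-matrix state sum of the $r$-dimensional representation on a $(1,1)$-tangle~\cite{MM}. All factorials in it have arguments less than $r$, so it lies in $\cH$.

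\begin{coro}
For every knot $J\subset S^3$ there are $m$ and a knot $K$ in a closed 3-manifold $M$ such that $h^{2m}\langle J\rangle_r\doteq\tau(M,K)$.
\end{coro}

For the figure-eight knot, $\langle J\rangle_r=\sum_{n<r}(q;q)_n(q^{-1};q^{-1})_n$, and we may take $m=2$. By~\eqref{lob}, the volume conjecture for any $J$ is equivalent to a statement about the rate of exponential decay of the unitary invariant $\tau(M,K)$ at $A=e^{\pi i/2r}$.

Lastly we show that the SU(2) theory contains the theories of higher rank. For $r>N$ prime to $N$, the PSU($N$) invariant of the manifold $M'$ obtained by surgery on $S$ is~\cite{Le}
\[
 \tau^{\mathrm{PSU}(N)}(M')=\frac{F_S}{F_+^{b_+}F_-^{b_-}},\qquad
 F_S=\sum_\nu J_S(\nu)\prod_i\dim_q\nu_i .
\]
Here $J_S$ is the quantum $\mathfrak{sl}_N$ invariant, and each $\nu_i$ runs over the dominant weights of level at most $r-N$ in the root lattice. The sums $F_\pm$ are those of the $\pm1$-framed unknot. All these sums depend only on $q$.

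\begin{coro}
For every $N$ and every closed oriented 3-manifold $M'$, there are knots $K_1\subset M_1$ and $K_2\subset M_2$ such that, for all large $r$ prime to $N$,
\[
 \tau^{\mathrm{PSU}(N)}(M')\doteq\frac{\tau(M_1,K_1)}{\tau(M_2,K_2)} .
\]
\end{coro}

\begin{proof}
It suffices to show that $F_S\in\cH$ for every $S$. We then apply Theorem~\ref{thm:knot} to the numerator and the denominator, with the same $m$.

View each $\nu_i$ as a partition whose size is divisible by $N$. By the Jacobi--Trudi formula and the cabling property, $J_S(\nu)$ is a signed sum of a fixed number of invariants of the $N$-fold parallel of $S$. Their colors are symmetric powers, of degrees affine in $\nu$. The same applies to $\dim_q\nu_i$, which is the invariant of the unknot.

On $\operatorname{Sym}^a\otimes\operatorname{Sym}^b$, the braiding equals the quantum Weyl group operator of the Howe dual $U_v(\mathfrak{gl}_2)$, up to a factor $v^{\pm ab/N}$, a sign, and a power of $v$ linear in $a,b$~\cite[Theorem 6.5]{TL}. That operator and its inverse are triple sums of products of divided powers, with coefficients $\pm v^{\text{quadratic}}$~\cite[5.2.1]{Lu}. The divided powers act on $\operatorname{Sym}(\mathbb C^2)^{\otimes N}$ through the coproduct. In the monomial basis their matrix entries are therefore products of $N$ binomial coefficients and a quadratic power of $v$.

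The quantum trace of a braid is thus a sum of such products over the lattice points of a polytope, with all variables $O(r)$. The fractional exponents add up to $\pm\sum_{i,j}\operatorname{lk}(S_i,S_j)|\nu_i||\nu_j|/N$, which is an integral quadratic form in the integers $|\nu_i|/N$. By the $q$-Lucas theorem, $F_S\in\cH$.
\end{proof}

\section{Discussions}\label{sec:disc}

We have seen that the appearance of Ramanujan's functions among the WRT invariants is an instance of a general fact. Once a knot is allowed, being a quantum invariant puts no condition on a $q$-hypergeometric sum, apart from a normalization of its size. What distinguishes the false theta functions is the topology, since they already come from graph links. Table~\ref{tab} collects the results.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
function & extra factor & realized by\\ \hline\hline
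sums without factorials & none & combinations of graph links\\
Eichler integrals & none & one knot\\
sums in $q$ with $m$ factorials & $h^{2m}$ & one knot\\
Kashaev invariants & a power of $h$ & one knot\\
PSU($N$) invariants & none & a quotient of two knots\\ \hline
\end{tabular}
\medskip
\caption{Functions on roots of unity as SU(2) WRT invariants, up to elementary factors.}
\label{tab}
\end{table}

Three questions are left open. First, our proofs use links of color $1$ in an essential way, and they do not determine which functions come from closed manifolds with no knot. Second, the manifolds we construct are large and have positive first Betti number. We do not know which elements of the Habiro ring are invariants of links in homology spheres. Third, we have described $\cW$ only after inverting $h$. The one obstruction which we found is the polynomial growth at $A=e^{\pi i/2r}$, and it would be interesting to know whether every element of $\cH$ with this property lies in $\cW$.

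\end{document}
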